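\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\dend}{\operatorname{Dend}}
\newcommand{\dias}{\operatorname{Dias}}
\newcommand{\bt}{\mathbb{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TA}{\mathbb{A}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\proj}{\mathsf{P}}
\newcommand{\inj}{\mathsf{I}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\hmin}{\widehat{0}}
\newcommand{\hmax}{\widehat{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
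\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{All the dendriform functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We categorify the dendriform operad by modules over the Tamari
  lattices, completing a program begun by Chapoton. Every composition
  map lifts to an exact functor, and these functors satisfy the operad
  axioms. The anticyclic structure and the Koszul duality with the
  diassociative operad lift to the derived categories.
\end{abstract}

\section{Introduction}

Dendriform algebras, due to Loday \cite{loday}, are associative algebras
whose product splits into two halves. Their operad $\dend$ has a basis
of planar binary trees. It is Koszul, with dual the diassociative operad
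$\dias$, and it is anticyclic \cite{anticyclic}. The group $\dend(n)$
can be seen as the Grothendieck group of the modules over the Tamari
poset $\bt_n$. The anticyclic map $\tau$ is then, up to sign, the square
of the Coxeter transformation \cite{coxeter}.

In \cite{functors}, Chapoton proposed to lift the whole operad to these
module categories, as he had done for the dual of $\dias$ with quivers
of type $\TA$ \cite{diass}. He obtained functors for the first
composition $\circ_1$ and for two associative products $*$ and $\#$.
His method needs projective modules to be preserved, which fails for
$\circ_i$ when $i>1$. For these maps he suggested derived functors,
obtained by twisting $\circ_1$ with the Auslander-Reiten translation,
and he left open their construction on modules.

Later work has dealt with the Serre functor $\Se$ of one poset at a
time. Rognerud \cite{rognerud} computed it on the modules attached to
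noncrossing trees and proved that $\Se^{2n+2}\simeq[n(n-1)]$ for
$\bt_n$. Kleinau \cite{kleinau} extended this to Cambrian lattices. As
far as we know, the operad structure has remained where \cite{functors}
left it.

In this article we carry out the whole categorification, over any field.
\begin{itemize}
\item Each map $\circ_i$ lifts to an exact functor between module
  categories, and the operad axioms hold strictly (Theorem
  \ref{th_operad}). It is the only indecomposable exact lift
  (Proposition \ref{unique}).
\item These functors are fully faithful on derived categories (Theorem
  \ref{th_ff}).
\item The functors $T=\Se^{-2}[n-1]$ lift the anticyclic structure
  (Theorem \ref{th_cyclic}), by coherent isomorphisms (Theorem
  \ref{th_coherent}).
\item The derived categories of the Tamari posets form the cobar
  construction of a cooperad of derived categories of quivers of type
  $\TA$. This lifts the Koszul duality between $\dend$ and $\dias$
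  (Theorem \ref{th_koszul}).
\end{itemize}
The relation $\tau^{n+1}=\Id$ lifts only up to a shift, and we show that
this cannot be avoided.

Our main tool is a description of trees as functions on intervals. It
shows that the Tamari posets form a cooperad of posets, so that the
compositions are pull-back functors. We also borrow two ideas from
\cite{rognerud}: Boolean projective resolutions, and the recognition of
a functor from its values on projective modules.

\section{General setup}

\subsection{Planar binary trees}

Let $\bt_n$ be the set of planar binary trees with $n\geq1$ vertices.
The vertices are numbered $1,\dots,n$ from left to right. For $t\in\bt_n$
and a nonempty interval of integers $I\subseteq[1,n]$, let $t(I)$ be the
vertex of $I$ closest to the root. We write $t[a,b]$ for $t([a,b])$.
Thus $t[a,b]=a$ means that $b$ lies in the subtree rooted at $a$, and
$t[a,b]=b$ means that $a$ lies in the subtree rooted at $b$. One has
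\begin{equation}
  \label{hered}
  t(I)\in I,\qquad\text{and}\qquad t(J)=t(I)\ \text{ whenever }\
  t(I)\in J\subseteq I.
\end{equation}
Conversely, a function satisfying \eqref{hered} comes from a unique
tree: its root is $t[1,n]$, and one continues on both sides of the root.

In particular, an injective map $h:[1,n]\to\mathbb{R}$ defines a tree,
for which $t(I)$ is the point of $I$ where $h$ is smallest. We call $h$ a
\textbf{height function} of $t$. Every tree has one.

\subsection{Tamari poset}

The Tamari order is generated by rotations of edges. As in
\cite{functors}, its minimum $\hmin$ is the left comb, with root $n$, and
its maximum $\hmax$ is the right comb, with root $1$. The next lemma is
known; see \cite{bergeron_pilaud} for condition (ii) in a wider setting.

\begin{lemma}
  \label{order}
  For $s,t\in\bt_n$, the following conditions are equivalent:
  \begin{enumerate}
  \item[(i)] $s\leq t$;
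  \item[(ii)] $s(I)\geq t(I)$ for every interval $I$;
  \item[(iii)] $s[a,b]=a$ implies $t[a,b]=a$, for all $a<b$;
  \item[(iv)] $t[a,b]=b$ implies $s[a,b]=b$, for all $a<b$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Rotating upwards the edge between two vertices $a<b$ changes some
  values of the function from $b$ to $a$, and no other value. So (i)
  implies (ii), which clearly implies (iii) and (iv). Condition (iii)
  says that each right subtree is at least as large in $t$ as in $s$.
  This is equivalent to (i) by the theorem of Huang and Tamari
  \cite{huang_tamari}. Condition (iv) is its mirror image.
\end{proof}

\subsection{Dendriform operad}

The non-symmetric operad $\dend$ is generated by two binary operations
$\succ$ and $\prec$. Writing $*$ for their sum, the relations are
\begin{equation}
  \label{dendrel}
  \begin{gathered}
  (a\prec b)\prec c=a\prec(b*c),\qquad (a\succ b)\prec c=a\succ(b\prec c),\\
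  (a*b)\succ c=a\succ(b\succ c).
  \end{gathered}
\end{equation}
By \cite{loday}, $\dend(n)$ has the basis $\bt_n$. The unit $Y$ is the
tree with one vertex. A tree with left and right subtrees $t_l$ and $t_r$
stands for $(t_l\succ Y)\prec t_r$, where empty factors are omitted.

The anticyclic structure \cite{anticyclic} consists of maps $\tau$ on
$\dend(n)$ such that $\tau(Y)=-Y$, $\tau^{n+1}=\Id$ and, for
$x\in\dend(m)$,
\begin{equation}
  \label{anti}
  \tau(x\circ_i y)=\tau(x)\circ_{i+1}y\quad(i<m),\qquad
  \tau(x\circ_m y)=-\tau(y)\circ_1\tau(x).
\end{equation}
It is determined by its values in degree $2$. With the conventions of
\cite{functors}, these are $\tau(\succ)=-{*}$ and $\tau(*)=-{\prec}$.

\subsection{Modules over posets}

Fix a field $k$. A module over a finite poset $X$ is a family of
finite-dimensional vector spaces $M(x)$, with compatible maps
$M(x')\to M(x)$ for $x\leq x'$. Modules form a category $\modu X$, with
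bounded derived category $D(X)$. We identify the Grothendieck group with
$\ZZ X$ by means of the simple modules.

For a convex subset $U\subseteq X$, let $k_U$ be the module equal to $k$
on $U$ and to $0$ elsewhere, with identity maps inside $U$. The
indecomposable projective and injective modules are
$\proj(x)=k_{\{\leq x\}}$ and $\inj(x)=k_{\{\geq x\}}$. The Serre functor
$\Se$ of $D(X)$ sends $\proj(x)$ to $\inj(x)$, and the inclusions between
the $\proj(x)$ to the canonical surjections. It commutes with the
external tensor product $\boxtimes$.

An order-preserving map $f:X\to X'$ gives an exact functor
$f^*:\modu X'\to\modu X$, with $f^*M(x)=M(f(x))$. A map $g:X'\to X$ is
\textbf{right adjoint} to $f$, and $f$ is left adjoint to $g$, if
$f(x)\leq x'\Leftrightarrow x\leq g(x')$.

Our functors between derived categories are always derived tensor
products with bounded complexes of bimodules, called \textbf{kernels}.
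A morphism of functors means a morphism of kernels in the derived
category of bimodules. Every such functor has a right adjoint of the
same kind.

\begin{lemma}
  \label{adjoint}
  Let $f,f':X\to X'$ be order-preserving maps.
  \begin{enumerate}
  \item[(a)] If $f$ has a left or right adjoint $g$ with $fg=\Id$, then
    $f^*:D(X')\to D(X)$ is fully faithful.
  \item[(b)] If a map $g$ is right adjoint to $f$ and left adjoint to
    $f'$, then $\Se f^*\simeq f'^*\Se$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $g$ is right adjoint to $f$, then $f^*\proj(x')=\proj(g(x'))$. If
  moreover $fg=\Id$, then $g$ is an order embedding. So $f^*$ is fully
  faithful on projective modules, hence on $D(X')$. For a left adjoint,
  one uses injective modules.

  In (b), both functors send $\proj(x')$ to $\inj(g(x'))$, and the
  inclusions to the canonical surjections. Their kernels are therefore
  the same bimodule.
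\end{proof}

The next lemma adapts the argument of \cite[Th. 1.2]{rognerud}.

\begin{lemma}
  \label{rigid}
  Assume that $X$ has a maximum. Let $F,G:D(X)\to D(X')$ be fully
  faithful functors such that $F\proj(x)\simeq G\proj(x)$ for all $x$.
  Then $F\simeq G$. Moreover, evaluation gives an isomorphism of
  one-dimensional spaces $\Hom(F,G)\to\Hom(Fk_X,Gk_X)$.
\end{lemma}
\begin{proof}
  Let $F^R$ be the right adjoint of $F$, and let $H=F^RG$. The functor
  $G$ takes its values in the essential image of $F$. Hence $FH\simeq G$,
  the functor $H$ is faithful, and $H\proj(x)\simeq\proj(x)$. In
  particular the kernel of $H$ is a bimodule.

  Fix an isomorphism $Hk_X\simeq k_X=\proj(\hmax)$. The map
  $H\proj(x)\to Hk_X$ is nonzero, so it identifies $H\proj(x)$ with the
  submodule $\proj(x)$ of $k_X$. These identifications commute with the
  inclusions, so $H\simeq\Id$. Finally $\Hom(F,G)=\Hom(\Id,H)$ is the
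  center of the incidence algebra, which is $k$.
\end{proof}

\section{The composition functors $\circ_i$}

Let $z$ be a tree. Its \textbf{restriction} $z|_B$ to an interval $B$ is
obtained by restricting the function $z$ to the subintervals of $B$, and
renumbering. Its \textbf{contraction} along an order-preserving
surjection $q$ between intervals is defined by
\begin{equation}
  (q_*z)(I)=q\bigl(z(q^{-1}I)\bigr).
\end{equation}
Both functions satisfy \eqref{hered}, so they are trees. Both operations
preserve the Tamari order, by Lemma \ref{order}(ii).

Let $1\leq i\leq m$ and $B=[i,i+n-1]$. Let $q:[1,m+n-1]\to[1,m]$ be the
surjection that collapses $B$ to $i$. We define
\begin{equation}
  \pi_i:\bt_{m+n-1}\to\bt_m\times\bt_n,\qquad \pi_i(z)=(q_*z,\,z|_B).
\end{equation}
The \textbf{composition functor} $\circ_i$ is $\pi_i^*$. We write
$M\circ_iN=\pi_i^*(M\boxtimes N)$. Formulas written with such arguments
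stand for functors defined on all modules over the product poset. Let
$\un$ be the simple module over $\bt_1$.

\begin{theorem}
  \label{th_operad}
  The exact functors $\circ_i:\modu(\bt_m\times\bt_n)\to\modu\bt_{m+n-1}$
  satisfy the axioms of an operad with unit $\un$, as equalities of
  functors. The operad induced on Grothendieck groups is $\dend$, with
  its basis of trees. In other words,
  \begin{equation}
    x\circ_iy=\sum_{\pi_i(z)=(x,y)}z.
  \end{equation}
\end{theorem}
\begin{proof}
  The unit axioms are clear. From the definitions one has
  \[
    (q'q)_*z=q'_*q_*z,\qquad (z|_I)|_J=z|_J,\qquad
    (q_*z)|_I=q_*(z|_{q^{-1}I}).
  \]
  So the two sides of each associativity axiom are pull-backs along the
  same map of posets.

  Consider the induced operad on the groups $\ZZ\bt_n$. Let $\succ$ and
  $\prec$ be the elements $\hmin$ and $\hmax$ of $\bt_2$. In this operad,
  $x\prec y$ (resp. $x\succ y$) is the sum of the trees that restrict to
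  $x$ and $y$ on two consecutive intervals and have their root in the
  first (resp. second) interval. Both sides of the $j$-th relation
  \eqref{dendrel} are therefore the sum of the trees in $\bt_3$ with root
  $j$. This gives a morphism of operads from $\dend$.

  By the same description, $(t_l\succ Y)\prec t_r$ is the single tree
  with subtrees $t_l$ and $t_r$. By induction, the morphism sends each
  tree to itself.
\end{proof}

The module $\proj(x)\circ_1\proj(y)$ is $k_U$, where $U$ is the set of
$z$ with $\pi_1(z)\leq(x,y)$. So the kernel of $\circ_1$ is the module
constructed in \cite[\S 8]{functors}, and we recover Chapoton's functor.

\begin{proposition}
  \label{unique}
  Let $F:\modu(\bt_m\times\bt_n)\to\modu\bt_{m+n-1}$ be an exact linear
  functor that induces $\circ_i$ on Grothendieck groups. If $F$ is not a
  direct sum of two nonzero functors, then $F\simeq\pi_i^*$.
\end{proposition}
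\begin{proof}
  For each $z$, the exact functor $M\mapsto F(M)(z)$ is represented by a
  projective module. Its values on simple modules show that this module
  is $\proj(\pi_iz)$. So we may assume that $F(M)(z)=M(\pi_iz)$.

  By the Yoneda lemma, the structure map of $F(M)$ for $z\leq z'$ is that
  of $\pi_i^*M$ multiplied by a scalar $c(z,z')$ independent of $M$.
  Taking $M$ constant gives $c(z,\hmax)=c(z,z')c(z',\hmax)$. Let $U$ be
  the set of $z$ with $c(z,\hmax)\neq0$. If $c(z,z')\neq0$, then
  $z\in U$ if and only if $z'\in U$. Hence $F$ is the direct sum of its
  parts supported on $U$ and outside $U$. As $\hmax\in U$, the set $U$ is
  the whole poset. Rescaling by the $c(z,\hmax)$ gives the isomorphism.
\end{proof}

Let us name the three indecomposable modules over $\bt_2$:
\begin{equation}
  \mL=\proj(\hmin),\qquad\mC=\proj(\hmax)=\inj(\hmin),\qquad\mR=\inj(\hmax).
\end{equation}
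Their classes are $\succ$, $*$ and $\prec$. The functor $*$ of
\cite{functors} is $(M,N)\mapsto(\mC\circ_2N)\circ_1M$.

\begin{lemma}
  \label{proj_gen}
  For $t\in\bt_n$, the module $\proj(t)$ is an iterated composition of
  $n-1$ modules equal to $\mL$ or $\mC$.
\end{lemma}
\begin{proof}
  Let $j$ be the root of $t$. By Lemma \ref{order}(iv), $z\leq t$ if and
  only if $z[1,j]=j$, $z|_{[1,j-1]}\leq t_l$ and $z|_{[j+1,n]}\leq t_r$.
  Hence
  \[
    \proj(t)=\bigl(\mC\circ_2\proj(t_r)\bigr)\circ_1\bigl(\mL\circ_1\proj(t_l)\bigr),
  \]
  where a factor is replaced by $\un$ if the corresponding subtree is
  empty. One concludes by induction.
\end{proof}

\section{Composition and Ext groups}

Fix $m,n,i$ and write $B=[i,j]$, with $j=i+n-1$. The intervals of
$[1,m+n-1]$ fall into three families:
\begin{itemize}
\item $\II_0$, the intervals contained in $B$, containing $B$, or disjoint
  from $B$;
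\item $\II_-$, the intervals $[a,b]$ with $a<i\leq b<j$;
\item $\II_+$, the intervals $[a,b]$ with $i<a\leq j<b$.
\end{itemize}
If $I\supseteq B$ and $z(I)\in B$, then $z(I)=z(B)$. It follows that
\begin{equation}
  \label{pi_order}
  \pi_i(w)\leq\pi_i(z)\iff w(I)\geq z(I)\ \text{ for all } I\in\II_0.
\end{equation}

Let $(x,y)\in\bt_m\times\bt_n$, with height functions $h_x$ and $h_y$.
Give to a vertex $a\notin B$ the height $h_x(q(a))$, and to $a\in B$ the
height $h_x(i)+\varepsilon h_y(a-i+1)$, for a small $\varepsilon>0$. This
defines the \textbf{compressed tree} $c_i(x,y)$. Its image by $\pi_i$ is
$(x,y)$.

\begin{lemma}
  \label{compress}
  Let $c=c_i(x,y)$. If $\pi_i(w)\geq(x,y)$, then $w(I)\leq c(I)$ for all
  $I\in\II_-$. If $\pi_i(w)\leq(x,y)$, then $w(I)\geq c(I)$ for all
  $I\in\II_+$.
\end{lemma}
\begin{proof}
  By symmetry it is enough to prove the first statement. Both $I\cap B$
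  and $I\cup B$ are in $\II_0$, so \eqref{pi_order} applies to them.

  If $c(I)\in B$, then $w(I)\leq w(I\cap B)\leq c(I\cap B)=c(I)$.
  Otherwise $c(I)$ is lower than every vertex of $B$, so
  $c(I\cup B)=c(I)$. Then $w(I\cup B)\leq c(I)<i$. Hence $w(I\cup B)$
  lies in $I$ and equals $w(I)$.
\end{proof}

\begin{theorem}
  \label{th_ff}
  Every functor $\circ_i:D(\bt_m\times\bt_n)\to D(\bt_{m+n-1})$ is fully
  faithful. In particular
  \begin{equation}
    \Ext^*(M\circ_iN,\,M'\circ_iN')\simeq\Ext^*(M,M')\otimes\Ext^*(N,N').
  \end{equation}
\end{theorem}
\begin{proof}
  Let $Z$ be the set of the restrictions of the functions
  $z\in\bt_{m+n-1}$ to $\II_0\cup\II_-$, ordered as in Lemma
  \ref{order}(ii). By \eqref{pi_order}, $\pi_i$ factors as
  \[
    \bt_{m+n-1}\xrightarrow{\ \pi'\ }Z\xrightarrow{\ \pi''\ }\bt_m\times\bt_n.
  \]
  By Lemma \ref{compress}, the section $\pi'c_i$ of $\pi''$ is left
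  adjoint to $\pi''$. By Lemma \ref{adjoint}(a), it remains to find a
  section of $\pi'$ that is right adjoint to $\pi'$.

  Let $z$ have height function $h$, and let $e=z(B)$. For $e<a\leq j$,
  replace $h(a)$ by $h(e)+\varepsilon(h(a)-h(e))$, with $\varepsilon>0$
  small. Call $z'$ the resulting tree. An interval of $\II_0\cup\II_-$
  that meets $[e+1,j]$ either contains $e$ or is contained in $[e+1,j]$.
  Hence $\pi'(z')=\pi'(z)$.

  Assume that $\pi'(w)\leq\pi'(z)$. We show that $w\leq z'$ by Lemma
  \ref{order}(iv). Only the intervals $[a,b]\in\II_+$ need to be checked.
  If $z'[a,b]=b$, then $b$ is lower than $j$ for the new heights, hence
  lower than all of $B$. So $z'[i,b]=b$. As $[i,b]\in\II_0$, this gives
  $w[i,b]=b$, and therefore $w[a,b]=b$. Thus $z'$ is the largest tree $w$
  with $\pi'(w)\leq\pi'(z)$, which is the required adjunction.
\end{proof}

Taking Euler characteristics gives the identity $E(x\circ_iy)=E(x)E(y)$
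for the Euler form, which is stated in \cite{functors}.

\section{The $\#$ functor and the Serre functor}

For $M\in D(\bt_m)$ and $N\in D(\bt_n)$, let
$M\#N=\sigma^*(M\boxtimes N)$, where
\begin{equation}
  \sigma:\bt_{m+n-1}\to\bt_m\times\bt_n,\qquad
  \sigma(z)=(z|_{[1,m]},\,z|_{[m,m+n-1]}).
\end{equation}
The next proposition lifts the formulas that define the Aval-Viennot
product $\#$ in \cite{functors}. See \cite{ant} for a description of this
product by overlapping words.

\begin{proposition}
  \label{diese}
  There are isomorphisms of functors
  \begin{equation}
    \Se(N\circ_1M)\simeq\Se M\,\#\,\Se N,\qquad
    \Se(M\#N)\simeq\Se M\circ_m\Se N.
  \end{equation}
\end{proposition}
\begin{proof}
  Let $x\in\bt_m$, $y\in\bt_n$ and $c=c_1(y,x)$, so that $B=[1,m]$. Here
  $\II_-$ is empty. By Lemma \ref{compress}, $z\leq c$ if and only if
  $\pi_1(z)\leq(y,x)$.

  One has $\sigma(c)=(x,y)$. We claim that $\sigma(z)\geq(x,y)$ implies
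  $z\geq c$, and we use Lemma \ref{order}(iii). Only the intervals
  $[a,b]$ with $a<m<b$ need to be checked. If $c[a,b]=a$, then
  $c[a,m]=a$. Also $c[m,b]=m$, because $B$ is compressed. These two
  equalities then hold for $z$, and so $z[a,b]=a$.

  Thus $c_1$ is right adjoint to $\pi_1$ and left adjoint to $\sigma$, up
  to the exchange of the factors. Lemma \ref{adjoint}(b) gives the first
  isomorphism. By left-right symmetry, $c_m$ is right adjoint to $\sigma$
  and left adjoint to $\pi_m$, which gives the second one.
\end{proof}

Over $\bt_2$ one has
\begin{equation}
  \label{serre2}
  \Se\mL\simeq\mC,\qquad\Se\mC\simeq\mR,\qquad\Se\mR\simeq\mL[1].
\end{equation}
From the definitions, $\mC\circ_2N=\mC\#N$ and $\mC\circ_1N=N\#\mC$. So
Proposition \ref{diese} gives
\begin{equation}
  \label{easy}
  \Se(\mC\circ_2N)\simeq\mR\circ_2\Se N,\qquad
  \Se(\mL\circ_1N)\simeq\mC\circ_1\Se N.
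\end{equation}
We need one more relation, which does not come from adjoint maps. Its
case $N=\proj(y)$ is an instance of Rognerud's description of $\Se$
\cite[Th. 1.3]{rognerud}. We give a direct proof.

\begin{proposition}
  \label{key}
  For $N\in D(\bt_n)$, there is an isomorphism of functors
  \begin{equation}
    \Se(\mR\circ_2\Se N)\simeq(\mL\circ_1N)[n].
  \end{equation}
\end{proposition}
\begin{proof}
  The modules $\mL$ and $\mR$ are exceptional, so both functors are fully
  faithful by Theorem \ref{th_ff}. By Lemma \ref{rigid}, we may assume
  that $N=\proj(y)$.

  Number the vertices of the trees in $\bt_{n+1}$ from $0$ to $n$. For
  $b\in[1,n]$, let $[p(b)+1,r(b)]$ be the subtree of $y$ rooted at $b$.
  The \textbf{chain} of a vertex $c\in[0,n]$ is the sequence
  $c,p(c),p^2(c),\dots,0$. It lists $c$, the ancestors of $c$ that lie to
  its left, and $0$. So $b\geq1$ belongs to it if and only if
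  $b\leq c\leq r(b)$. Note also that $p(b)<c\leq b$ implies
  $p(c)\geq p(b)$.

  \emph{A resolution.} By Lemma \ref{order}(iii), $\mR\circ_2\inj(y)=k_U$,
  where $U$ is the set of $z$ such that $z[p(b),b]=p(b)$ for all
  $b\in[1,n]$. If $z[p(b),b]=c>p(b)$, then $z[p(c),c]=c$. Hence the
  complement of $U$ is the union of the sets
  \[
    V_b=\{z\mid z[p(b),b]=b\},\qquad b\in[1,n].
  \]

  For $S\subseteq[1,n]$, let $\lambda_S(c)$ be the first term of the chain
  of $c$ that is not in $S$. If $\lambda_S(c)\leq a\leq c$, then the chain
  of $a$ contains $\lambda_S(c)$, so $\lambda_S(a)\geq\lambda_S(c)$. Let
  $t_S$ be the tree with height function
  $c\mapsto\lambda_S(c)-\varepsilon c$, for a small $\varepsilon>0$. Then
  \begin{equation}
    \label{tS}
    t_S[a,c]=c\iff a\geq\lambda_S(c).
  \end{equation}
  By Lemma \ref{order}(iv) and transitivity along chains, $z\leq t_S$ if
  and only if $z\in V_b$ for all $b\in S$.

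  Consider the complex with $\bigoplus_{|S|=j}\proj(t_S)$ in degree $-j$,
  and the simplicial differential. Its value at $z$ is the augmented
  chain complex of the simplex on $\{b\mid z\in V_b\}$. It is therefore a
  projective resolution of $k_U$.

  \emph{Its image.} The object $\Se k_U$ is the same complex with the
  modules $\inj(t_S)$. Its value at $z$ is spanned by the sets $S$ such
  that $t_S\leq z$. By \eqref{tS} and Lemma \ref{order}(iv), this holds if
  and only if $S$ contains every $b\geq1$ that belongs to the chain of
  some $c$ with $z[b-1,c]=c$. In other words, $S$ must contain
  \[
    S(z)=\{b\in[1,n]\mid z[b-1,r(b)]\neq b-1\}.
  \]
  So the complex is acyclic at $z$ unless $S(z)=[1,n]$, in which case it
  is $k[n]$.

  Let $y'$ be the tree with root $n$ and left subtree $y$. The subtree of
  $y'$ rooted at $b-1$ ends at $r(b)-1$. By Lemma \ref{order}(iii),
  $S(z)=[1,n]$ if and only if $z\leq y'$. Hence $\Se k_U\simeq H[n]$, where
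  $H$ is the submodule of $\inj(t_{[1,n]})$ with support $\{z\leq y'\}$.
  As $t_{[1,n]}=\hmin$, this injective module is constant. So
  $H=\proj(y')=\mL\circ_1\proj(y)$.
\end{proof}

\section{Anticyclic structure}

\subsection{The rotation functor}

The \textbf{rotation functor} of $D(\bt_n)$ is
\begin{equation}
  T=\Se^{-2}[n-1].
\end{equation}
It is the identity when $n=1$. By \eqref{serre2},
\begin{equation}
  \label{T2}
  T\mL\simeq\mC,\qquad T\mC\simeq\mR,\qquad T\mR\simeq\mL[1].
\end{equation}

\begin{theorem}
  \label{th_cyclic}
  For $M\in D(\bt_m)$ and $N\in D(\bt_n)$, there are isomorphisms of
  functors
  \begin{align}
    \alpha_i&:T(M\circ_iN)\to TM\circ_{i+1}N\qquad(1\leq i<m),\\
    \beta&:T(M\circ_mN)\to TN\circ_1TM,\\
    \gamma&:N[n-1]\to T^{n+1}N.
  \end{align}
  On Grothendieck groups, $T$ induces $-\tau$.
\end{theorem}
\begin{proof}
  The isomorphism $\beta$ is obtained by combining the two parts of
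  Proposition \ref{diese}.

  Write $M(N_1,\dots,N_m)$ for the composition at all the inputs. Call an
  object $M\in D(\bt_m)$ \textbf{good} if, for all objects
  $N_1,\dots,N_{m-1}$,
  \[
    T\bigl(M(N_1,\dots,N_{m-1},\un)\bigr)\simeq(TM)(\un,N_1,\dots,N_{m-1}).
  \]
  The unit is good. By \eqref{easy} and Proposition \ref{key},
  \begin{align*}
    \Se^2(\mC\circ_2N)&\simeq\Se(\mR\circ_2\Se N)\simeq(\mL\circ_1N)[n],\\
    \Se^2(\mR\circ_2N)&\simeq\Se(\mL\circ_1\Se^{-1}N)[n]\simeq(\mC\circ_1N)[n].
  \end{align*}
  In view of \eqref{T2}, this says that $\mL$ and $\mC$ are good.

  Let $A\in D(\bt_a)$ and $A'$ be good. We show that $M=A\circ_jA'$ is
  good. If $j<a$, then $TM\simeq TA\circ_{j+1}A'$, and the condition for
  $M$ is a special case of the condition for $A$. If $j=a$, then
  $M(N_1,\dots,N_{m-1},\un)$ is obtained by composing
  $A'(N_a,\dots,N_{m-1},\un)$ at the last input of
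  $A(N_1,\dots,N_{a-1},\un)$. By $\beta$, its image under $T$ is
  \[
    (TA')(\un,N_a,\dots,N_{m-1})\circ_1(TA)(\un,N_1,\dots,N_{a-1}).
  \]
  This equals $(TA'\circ_1TA)(\un,N_1,\dots,N_{m-1})$, and
  $TA'\circ_1TA\simeq TM$ by $\beta$ again.

  By Lemma \ref{proj_gen}, every $\proj(x)$ is good. So the source and
  the target of $\alpha_i$ agree on the modules
  $\proj(x)\boxtimes\proj(y)$. Both are fully faithful by Theorem
  \ref{th_ff}, and Lemma \ref{rigid} provides $\alpha_i$.

  Now apply $T$ repeatedly to $M\circ_iN$. Use $\alpha$ for $m-i$ steps,
  then $\beta$, then $\alpha$ for $n-1$ steps, then $\beta$, then $\alpha$
  for $i-1$ steps. This gives
  \begin{equation}
    \label{delta}
    \delta_i:T^{m+n}(M\circ_iN)\xrightarrow{\ \sim\ }T^{m+1}M\circ_iT^{n+1}N.
  \end{equation}
  By \eqref{T2}, $T^3$ shifts $\mL$ and $\mC$ by $1$. By \eqref{delta} and
  Lemma \ref{proj_gen}, $T^{n+1}\proj(y)\simeq\proj(y)[n-1]$ for all
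  $y\in\bt_n$. Lemma \ref{rigid} provides $\gamma$.

  Finally, the opposite of the map induced by $T$ satisfies \eqref{anti},
  and it agrees with $\tau$ in degrees $1$ and $2$. So it equals $\tau$.
\end{proof}

The existence of $\gamma$ is Rognerud's theorem
$\Se^{2n+2}\simeq[n(n-1)]$, which is obtained here from the case $n=2$.
The isomorphisms $\alpha_i$ show that the derived functors suggested in
\cite[\S 8.1]{functors} come from exact functors, once the shifts are
normalized.

The elements of $\dend$ obtained by composing $\succ$, $*$ and $\prec$ are
the noncrossing plants \cite{moulds}. Each of them is the class of a
module $k_U$, which is a composition of copies of $\mL$, $\mC$ and $\mR$.
Theorems \ref{th_ff} and \ref{th_cyclic} and formula \eqref{T2} give the
following statement, which is in \cite{rognerud} for noncrossing trees.

\begin{corollary}
  The modules attached to noncrossing plants are exceptional, and $T$
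  permutes them up to shift.
\end{corollary}

No other choice of $T$ can remove the shift in $\gamma$.

\begin{proposition}
  No triangle auto-equivalence $F$ of $D(\bt_2)$ that induces $\pm\tau$
  satisfies $F^3\simeq\Id$.
\end{proposition}
\begin{proof}
  The indecomposable objects are the $\Se^j\mL$ for $j\in\ZZ$, and they
  are pairwise non-isomorphic. As $F$ commutes with $\Se$, it acts on $j$
  by a translation. If $F^3\simeq\Id$, this translation is zero, and $F$
  induces the identity.
\end{proof}

\subsection{Coherence}

Consider an iterated composition $F(M_1,\dots,M_r)$, indexed by a planar
rooted tree with $r$ vertices. Choose an order in which to perform the
compositions. Repeated use of $\alpha$ and $\beta$ gives a
\textbf{rotation isomorphism} with source $TF$. Its target is the
composition along the same tree, now rooted at its last leaf, with $T$
applied to the arguments on the path between the two roots.

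We regard $\gamma$ as a morphism $\Id\to T^{n+1}$ of degree $1-n$, and we
use the Koszul sign rule.

\begin{theorem}
  \label{th_coherent}
  One can choose $\alpha$, $\beta$ and $\gamma$ with the following
  properties.
  \begin{enumerate}
  \item[(a)] The rotation isomorphism of any iterated composition is
    independent of the chosen order. The maps $\alpha$ and $\beta$ are
    identities when one argument is $\un$.
  \item[(b)] For $M\in D(\bt_m)$ and $N\in D(\bt_n)$, one has
    \[
      \delta_i\,\gamma_{M\circ_iN}=(-1)^{(i-1)(n-1)}\,\gamma_M\circ_i\gamma_N.
    \]
  \item[(c)] For $N\in D(\bt_n)$, one has
    $T(\gamma_N)=(-1)^{n-1}\gamma_{TN}$.
  \end{enumerate}
\end{theorem}

These signs are those of the operadic suspension. So $T^{n+1}$ is
identified, as an automorphism of the operad, with the suspension.

\begin{proof}
  (a) Let $C_n$ be the constant module over $\bt_n$. Let $E_n=k_U$, where
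  $U$ is the set of trees with root $1$. From the definition of $\pi_i$,
  \begin{equation}
    \label{strict}
    \begin{gathered}
    C_m\circ_iC_n=C_{m+n-1},\qquad E_n\circ_1E_m=E_{m+n-1},\\
    E_m\circ_{i+1}C_n=E_{m+n-1}\quad(1\leq i<m).
    \end{gathered}
  \end{equation}
  For $n\geq2$ one has
  $TC_n=T(\mC\circ_1C_{n-1})\simeq\mR\circ_2C_{n-1}=E_n$. Fix isomorphisms
  $TC_n\simeq E_n$, with the identity for $n=1$.

  By Lemma \ref{rigid}, there are unique $\alpha_i$ and $\beta$ whose
  values at $(C_m,C_n)$ become the identity of $E_{m+n-1}$ under these
  isomorphisms and \eqref{strict}. On constant modules, every rotation
  isomorphism is then the identity of some $E_n$. No sign appears, since
  all the objects involved are in degree $0$. Now $TF$ is fully faithful,
  so by Lemma \ref{rigid} a rotation isomorphism is determined by its
  value on constant modules. This proves (a), including the statement on
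  units.

  (b) Write $\Gamma$ for $T^{n+1}$ on $D(\bt_n)$. A full turn of rotation
  isomorphisms gives
  \[
    \Gamma F(M_1,\dots,M_r)\simeq F(\Gamma M_1,\dots,\Gamma M_r).
  \]
  By (a), each step can be computed with the same chosen order of the
  compositions. By naturality, the steps for the outermost composition
  can then all be done first. So this isomorphism is the composite of
  maps $\delta$ given by the chosen order. Hence the $\delta_i$ are
  compatible with the operad axioms.

  Let $\Lambda(n)$ be the space of morphisms $\Id\to\Gamma$ of degree
  $1-n$. It is a line, by Lemma \ref{rigid}. For $a\in\Lambda(m)$ and
  $b\in\Lambda(n)$, the same lemma gives a unique
  $a\circ_ib\in\Lambda(m+n-1)$ such that
  \[
    \delta_i\,(a\circ_ib)_{M\circ_iN}=a_M\circ_ib_N.
  \]
  This makes $\Lambda$ a graded operad whose composition maps are
  bijective.

  Let $\mu$ span $\Lambda(2)$, and write
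  $\mu\circ_1\mu=\lambda\,\mu\circ_2\mu$ with $\lambda\neq0$. Compare the
  left and right combs of degree $4$ along the two sides of the pentagon.
  As $\mu$ is odd, one finds $\lambda^3=-\lambda^2$, so $\lambda=-1$. The
  relation $\mu\circ_1\mu=-\mu\circ_2\mu$ on an odd generator presents the
  suspension of the associative operad. That operad has a basis
  $(\gamma_n)_{n\geq1}$ with
  $\gamma_m\circ_i\gamma_n=(-1)^{(i-1)(n-1)}\gamma_{m+n-1}$. It maps onto
  $\Lambda$, hence isomorphically. This proves (b).

  (c) By Lemma \ref{rigid}, $T(\gamma_N)=\rho_n\gamma_{TN}$ for a nonzero
  scalar $\rho_n$. The maps $\delta$ commute with $\alpha$ and $\beta$,
  because both composites consist of the same $m+n+1$ rotation steps.
  Apply $T$ to (b), with $m\geq2$. For $i<m$, the naturality of $\alpha_i$
  gives $\rho_{m+n-1}=(-1)^{n-1}\rho_m$. For $i=m$, the naturality of
  $\beta$ gives $\rho_{m+n-1}=\rho_m\rho_n$, since the sign in (b) cancels
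  the Koszul sign of the exchange. Hence $\rho_n=(-1)^{n-1}$.
\end{proof}

\section{Koszul duality}

Let $A$ be a finite set of integers. A \textbf{nesting} of $A$ is a set
$d$ of intervals contained in $A$, each with at least two elements, such
that any two are nested or disjoint. Nestings form a poset $\NN(A)$ under
inclusion. Let $Q_d$ be the set of functions on $d$ that satisfy
\eqref{hered}, ordered as in Lemma \ref{order}(ii). Let $\bt(A)$ be the
product of the Tamari posets of the maximal intervals of $A$. Restriction
of functions gives order-preserving maps $f_d:\bt(A)\to Q_d$, and
$f_{d',d}:Q_{d'}\to Q_d$ for $d\subseteq d'$.

Let $A=[1,n]$, with $n\geq2$. The nestings that contain $[1,n]$ are
cofinal. They are the planar rooted trees with $n$ leaves and no unary
vertex, that is, the faces of the associahedron. For such a tree $d$, an
element of $Q_d$ is the choice of an input at each vertex. So $Q_d$ is a
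product of chains $\TA_\ell$, one for each vertex, where $\ell$ is its
number of inputs. Contracting an edge gives a map
\[
  \TA_\ell\times\TA_{\ell'}\to\TA_{\ell+\ell'-1},\qquad
  (a,b)\mapsto
  \begin{cases}
    a&\text{if }a<i,\\ i+b-1&\text{if }a=i,\\ a+\ell'-1&\text{if }a>i.
  \end{cases}
\]
This is the composition $\circ_i$ of $\dias$. The pull-backs along these
maps thus categorify the dual cooperad; a categorification by the same
categories was first given in \cite{diass}. The colimit of the derived
categories of the $Q_d$ is the \textbf{cobar construction} of this
cooperad.

To form this colimit, let $\DD(X)$ be the unbounded derived
$\infty$-category of all modules over $X$. Its compact objects form
$D(X)$. The right adjoint $f_*$ of $f^*$ is given by homotopy limits:
$(f_*M)(u)=\lim_{f(x)\leq u}M(x)$.

\begin{theorem}
  \label{th_koszul}
  The functors $f_d^*$ induce an equivalence
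  \begin{equation}
    \colim_{d\in\NN([1,n])}\DD(Q_d)\xrightarrow{\ \sim\ }\DD(\bt_n),
  \end{equation}
  where the colimit is taken in presentable stable $\infty$-categories.
\end{theorem}

For a planar tree $d$, the functor $f_d^*$ is the composition along $d$ of
the pull-backs by the root maps $\bt_\ell\to\TA_\ell$. So the equivalence
turns the grafting of trees into the functors $\circ_i$.

A colimit of presentable $\infty$-categories is the limit of the same
categories along the right adjoints \cite[\S 5.5.3]{lurie}. Its objects
are therefore the \textbf{cartesian systems}: families $M_d\in\DD(Q_d)$
with coherent isomorphisms $M_d\simeq(f_{d',d})_*M_{d'}$. The functor of
the theorem and its right adjoint are
\[
  \Phi(M)=\colim_d f_d^*M_d,\qquad\Psi(N)=(f_{d*}N)_d.
\]
They make sense for every set $A$.

\begin{lemma}
  \label{counit}
  For $A=[1,n]$, the counit $\Phi\Psi\to\Id$ is an isomorphism.
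\end{lemma}
\begin{proof}
  The functor $\Phi\Psi$ preserves colimits, because the limits that
  define $f_{d*}$ are finite. So it is enough to treat $N=\inj(w)$, for
  which $f_{d*}N=\inj(f_d(w))$.

  Fix $z\in\bt_n$, and call an interval $I$ \textbf{bad} if $z(I)>w(I)$.
  The value of $f_d^*f_{d*}N$ at $z$ is $k$ if $d$ contains no bad
  interval, and $0$ otherwise. Hence $(\Phi\Psi N)(z)$ is the relative
  chain complex of the pair $(\NN(A),\NN')$, where $\NN'$ is the set of
  nestings that contain a bad interval. The poset $\NN(A)$ has a minimum,
  so it is contractible.

  If $z\geq w$, then $\NN'$ is empty, and the counit is an isomorphism at
  $z$. Otherwise, we must show that $\NN'$ is contractible. Keeping only
  the bad intervals retracts $\NN'$ onto the face poset of the simplicial
  complex $\Delta$ of nestings made of bad intervals.

  Call $[a,b]$ a \textbf{core} if $a<b$, $w[a,b]=a$ and $z[a,b]=b$. Cores
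  are bad, and each bad interval $I$ contains the core $[w(I),z(I)]$. By
  \eqref{hered}, the union of two cores that meet is a core.

  Remove from $\Delta$ the vertices that are not cores, one at a time, by
  increasing size. When $I$ is removed, all the remaining vertices
  strictly inside $I$ are cores. Let $J$ be a maximal core inside $I$.
  Every core inside $I$ is contained in $J$ or disjoint from $J$. So the
  link of $I$ is a cone with apex $J$, and the removal does not change
  the homotopy type. At the end only cores remain, and they form a cone
  with apex any maximal core.
\end{proof}

\begin{lemma}
  \label{conservative}
  For every $A$, if $M$ is a nonzero cartesian system, then
  $\Phi(M)\neq0$.
\end{lemma}
\begin{proof}
  By induction on the size of $A$. If $A$ contains no interval with two
  elements, then $\Phi$ is the identity. Otherwise, let $J$ be a maximal
  interval of $A$ with at least two elements. The nestings that contain
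  $J$ form a cofinal subposet $\NN_J$. Since $M_d$ is the direct image of
  $M_{d\cup\{J\}}$, the system is nonzero on $\NN_J$.

  Let $j$ be the largest value of $u(J)$ over all $d\in\NN_J$ and
  $u\in Q_d$ with $M_d(u)\neq0$. Let $Q_d^j$ be the set of $u\in Q_d$ with
  $u(J)=j$. For $u\in Q_d^j$ and $d'\supseteq d$, the object $M_d(u)$ is
  the limit of $M_{d'}$ over the poset of the $u'$ with
  $f_{d',d}(u')\leq u$. All these $u'$ satisfy $u'(J)\geq j$, and $M_{d'}$
  vanishes on the lower ideal where $u'(J)>j$. So the limit can be
  computed inside $Q_{d'}^j$. Hence the restrictions $M_d^j$ to the posets
  $Q_d^j$ form a nonzero cartesian system on $\NN_J$.

  Let $d^j\in\NN(A\setminus\{j\})$ be the set of the intervals of $d$ that
  do not contain $j$. An element of $Q_d^j$ takes the value $j$ on all the
  other intervals of $d$, so $Q_d^j\simeq Q_{d^j}$. Therefore
  $M'_e=M^j_{e\cup\{J\}}$ is a cartesian system on $\NN(A\setminus\{j\})$,
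  and $M_d^j\simeq M'_{d^j}$ naturally in $d$. In particular $M'\neq0$.

  By induction, $\Phi(M')(z')\neq0$ for some $z'\in\bt(A\setminus\{j\})$.
  Let $z\in\bt(A)$ be the element with $z(J)=j$ that restricts to $z'$.
  The map $d\mapsto d^j$ is right adjoint to $e\mapsto e\cup\{J\}$, so it
  is cofinal. Hence $\Phi(M)(z)\simeq\Phi(M')(z')\neq0$.
\end{proof}

\begin{trivlist}\item{\bf{Proof of Theorem \ref{th_koszul}.}}
  By Lemma \ref{counit}, the counit is invertible. So $\Phi$ sends the
  unit $M\to\Psi\Phi M$ to an isomorphism. By Lemma \ref{conservative},
  the cone of the unit is zero.\hfill\rule{2mm}{2mm}
\end{trivlist}

\end{document}
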